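\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\F_p}\newcommand{\V}{\mathbb V}\newcommand{\OO}{\mathcal O}
\newcommand{\tG}{\tilde G}\newcommand{\bO}{\bar\Omega}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\image}{image}
\numberwithin{equation}{subsection}
\newtheorem{thmintro}{Theorem}[section]
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\title{Galois groups of diagonals modulo $p$\\ and Levi subgroups of differential Galois groups}
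\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Galois groups of the reductions of diagonals modulo large primes. More generally, for a family of smooth varieties over a curve defined over a number field, we compute the monodromy of \'etale cohomology modulo $p$ in characteristic $p$.

After one finite base change, independent of $p$, the answer is exact. In the semisimple case it is the image of the $\Fp$-points of a Levi subgroup of the simply connected cover of the differential Galois group, and it depends on $p$ only through an automorphism of the Dynkin diagram. We make no assumption on the monodromy, and the primes need not be ordinary.
\end{abstract}

\tableofcontents

\section{Introduction}

A series $f\in\Q[\![x]\!]$ is a \emph{diagonal} if it is obtained by expanding a rational function of $t_0,\dots,t_d$ at the origin and keeping only the powers of $x=t_0\cdots t_d$. Two very different groups are attached to such a series. In characteristic zero, $f$ solves a Picard--Fuchs equation, which has a differential Galois group. Modulo a prime $p$, it becomes algebraic by Furstenberg's theorem \cite{Fu67}, and so acquires a finite Galois group.

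Deligne \cite{De84} raised the question of the degree of $f\bmod p$. Polynomial bounds were proved by Adamczewski and Bell \cite{AB13}, then sharpened by Adamczewski, Bostan and Caruso \cite{ABC}, who asked whether the Galois groups come from finitely many groups in characteristic zero. Caruso, F\"urnsinn and Vargas-Montoya \cite{CFV} turned this question into conjectures, and suggested in \S2.3.5 of their paper that these groups are subquotients of the differential Galois group. They obtained upper bounds for hypergeometric series, with equality for some Gaussian ones. With Zudilin, they later treated the Ap\'ery series and its relatives \cite{CFVZ}. The difficulty lies in the lower bounds.

In this article we identify the subquotient. Let $\tG$ be a simply connected semisimple group with set of simple roots $\Delta$. Given $I\subseteq\Delta$ and an automorphism $\tau$ of the Dynkin diagram, put
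\[J=I\cup\tau I\cup\tau^2I\cup\cdots.\]
Let $P_J=MN_J$ be the standard parabolic subgroup whose Levi factor $M$ has simple roots $\Delta\setminus J$. In characteristic $p$, we write $M_{I,\tau}$ for the quasi-split $\Fp$-form of $M$ on which Frobenius acts through $\tau$. If $K$ is the function field of a curve over $\bar\Q$, we write $K_p$ for the function field of its reduction over $\bar\F_p$.

\begin{thmintro}\label{th:diag}
Let $f$ be a diagonal whose minimal differential equation is completely reducible. There exist
\begin{itemize}
\item a finite extension $K$ of $\bar\Q(x)$,
\item a simply connected semisimple group $\tG$, mapping onto the differential Galois group of the minimal equation of $f$ over $K$, and thereby acting on its solution space $V$,
\item a subset $I\subseteq\Delta$,
\end{itemize}
such that for every large prime $p$ there is a diagram automorphism $\tau$ with
\[\Gal\big(f\bmod p\mid K_p\big)\simeq\image\big(M_{I,\tau}(\Fp)\to\GL(V^{N_J})\big).\]
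\end{thmintro}

This is a consequence of a statement about arbitrary families. Below, $\Omega$ is a separable closure of $K_p$ and $\bO$ is an algebraic closure. For a finite group $\Gamma$, the subgroup generated by the elements of order $p$ is denoted by $\Gamma^+$.

\begin{thmintro}\label{th:main}
Let $X$ be a curve over $\bar\Q$, let $Y\to X$ be the complement of a relative simple normal crossing divisor in a smooth projective family, and let $\nu\ge0$. After replacing $X$ by a finite \'etale cover of a dense open subset, the differential Galois group $G$ of $H^\nu_{c,\mathrm{dR}}(Y/X)$ is connected and the following holds for every large $p$.

Embed $\V=H^\nu_c(Y_\Omega,\Fp)$ in de Rham cohomology by the inverse Cartier map. Let $\Gamma\subseteq\GL(\V)$ be the image of $\Gal(\Omega/K_p)$. Let $L$ be the group of automorphisms of $\V\otimes\bO$ induced by the elements of $G$ that preserve this subspace.
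\begin{enumerate}
\item The group $L$ is connected and defined over $\Fp$, and $L(\Fp)^+\subseteq\Gamma\subseteq L(\Fp)$.
\item Let $\tG$ be the simply connected cover of $G/R_u(G)$ and let $I$ be the type of the Hodge filtration. Let $\V^{\rm ss}$ be the graded space of the filtration of $\V$ defined by $R_u(G)$. For some $\tau$, the Galois action on $\V^{\rm ss}$ is given by a \emph{surjective} morphism
\[\rho:\Gal(\Omega/K_p)\longrightarrow M_{I,\tau}(\Fp).\]
Here $\V^{\rm ss}\otimes\bar\F_p$ is a sum of $M$-modules $V^{N_J}$, where the $V$ are composition factors of $H^\nu_{c,\mathrm{dR}}$.
\item The group $\Gamma$ consists exactly of the elements of $L(\Fp)$ that act on $\V^{\rm ss}$ as an element of $M_{I,\tau}(\Fp)$.
\end{enumerate}
\end{thmintro}

For projective families $G$ is semisimple, so $\Gamma$ is just the image of $M_{I,\tau}(\Fp)$. Theorem~\ref{th:main} also determines the Galois group of an \emph{arbitrary} diagonal, since $f\bmod p$ is a coordinate of a vector of $\V$ (Proposition~\ref{prop:diag}).

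Recall that $f$ is \emph{$p$-Lucas} if $f(0)=1$ and $f\equiv A_pf^p\pmod p$ for a polynomial $A_p$ of degree less than $p$. Its Galois group is then a subgroup of $\Fp^\times$.

\begin{corintro}\label{cor:lucas}
Let $f$ be a transcendental diagonal. Assume that the identity component of its differential Galois group is irreducible, with highest weight $\lambda$. Let $e$ be the gcd of the coordinates of $\lambda$ in the fundamental weights. If $p$ is large and $f$ is $p$-Lucas, then $\Gal(f\bmod p\mid K_p)$ is the group of $e$-th powers in $\Fp^\times$. In particular, the index of $\Gal(f\bmod p\mid\Fp(x))$ in $\Fp^\times$ divides $e$.
\end{corintro}

For the Legendre family, Theorem~\ref{th:main} goes back to Igusa \cite{Ig68}. For coefficients prime to the characteristic, large monodromy results of this kind rest on Nori's work \cite{No87}; see \cite{CHT17}. The closest general result at the prime $p$ is D'Addezio's proof of Crew's parabolicity conjecture \cite{DA23}. It computes the Zariski closure of $p$-adic monodromy, but not its reduction modulo $p$.

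We do not prove the conjectures of \cite{CFV} as stated. They concern all $D$-finite series, Galois groups over $\Fp(x)$ itself, and constant field extensions. We also do not show that $\tau$ depends only on the Frobenius class of $p$ in a number field, and we give no explicit bound for the exceptional primes.

In Section~\ref{sec:setting}, we translate the geometry into a matrix equation. In Section~\ref{sec:envelope}, we show that $L$ is the algebraic envelope of $\Gamma$. The key step is an analogue modulo $p$ of the minimal slope theorem of \cite{Ts23,DA23}, which we prove with Christol's section operators \cite{Ch79}. In Section~\ref{sec:levi}, we construct $\rho$ by a variant of the canonical filtration of \cite{Mo04,PWZ11}. Its abelian part is governed by the zeros of partial Hasse invariants, in the spirit of \cite{GK19}. Possible common zeros are the obstacle met in \cite[\S3.3]{CFV}. We control them by Stepanov's method \cite{St69}, which was applied to greatest common divisors in \cite{CZ13}.

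\paragraph{Notation.}
A \emph{large prime} is a place of $\bar\Q$ whose residue characteristic $p$ exceeds a bound depending only on the data in characteristic zero. We put $k=\bar\F_p$ and keep the same letters for reductions. Implied constants never depend on $p$.

The curve $X$ is smooth, affine and connected, $\bar X$ is its compactification, $S=\bar X\setminus X$ and $K=\bar\Q(X)$. For a vector $w$ with entries in $K_p$, we let $\ord_\xi w$ be the least order of its entries at $\xi$. The line spanned by $w$ has \emph{height} $\hgt=-\sum_{\xi\in\bar X}\ord_\xi w$. A $p$-linear map $\Phi$ of $k$-vector spaces is extended to larger fields by $\Phi(v\otimes a)=\Phi(v)\otimes a^p$.

\section{From geometry to a matrix equation}\label{sec:setting}

\subsection{Three examples}

\begin{ex}
The differential equation of the Ap\'ery series is a symmetric square, so $\tG=\SL_2$ acts with highest weight $2\omega$, and $e=2$. By \cite{CFVZ}, the indices $1$ and $2$ both occur over $\Fp(x)$, according to $p\bmod 24$. Hence the base change in our theorems cannot be omitted.
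\end{ex}

\begin{ex}
Take $\tG=\SL_3$, the standard representation $V$, and $I=\{\alpha_2\}$. The group of Theorem~\ref{th:diag} is $\GL_2(\Fp)$ when $\tau=1$, and $\F_{p^2}^\times$ otherwise. Three copies of $\SL_3$, permuted cyclically, give in the same way $\GL_2(\F_{p^3})$ and $\F_{p^6}^\times$. These are the four groups expected in \cite[\S2.1.6]{CFV}.
\end{ex}

\begin{ex}
Let $C$ be an elliptic curve, and let $Y$ have fibre $C\setminus\{0,\xi\}$ at $\xi\in X=C\setminus\{0\}$. For $\nu=1$ we get $G=\mathbb G_a^2$. Then $\Gamma$ has order $p$ at ordinary primes and is trivial at supersingular ones. Thus the unipotent part of $\Gamma$ cannot be read off from $\tau$ alone.
\end{ex}

\subsection{Frobenius systems}

\begin{defi}
A \emph{Frobenius system} consists of the following data over $\bar\Q$.
\begin{enumerate}
\item[(a)] An \'etale function $x$ on $X$. We put $\partial=d/dx$.
\item[(b)] A graded space $H=\bigoplus_{i\ge0}H^i$, with projection $\pr:H\to H^0$, and a connected group $G\subseteq\GL(H)$ whose radical is unipotent. The cocharacter $\mu$ that defines the grading normalizes $G$.
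\item[(c)] An element $A\in\operatorname{Lie}G\otimes\OO(X)$, with components in degrees $\ge-1$, such that $\nabla=\partial+A$ has differential Galois group $G$. We call $\theta$ the component of degree $-1$.
\end{enumerate}
For each large prime, it also comes with:
\begin{enumerate}
\item[(d)] A $p$-linear bijection $\Phi$ of $H_k$ that normalizes $G_k$. We put $F(h)=\Phi h\Phi^{-1}$.
\item[(e)] An element $g\in G(\OO(X_k))$ with poles of order $O(p)$, whose image in $G/R_u(G)$ lifts to $\tG(\OO(X_k))$, and such that
\begin{equation}\label{eq:diff}
\partial g+Ag=x^{p-1}g\,F(\theta).
\end{equation}
\end{enumerate}
\end{defi}

To such a system we attach the Galois module
\[\V=\{w\in H\otimes\Omega:\ w=g\Phi(\pr w)\},\]
and we define $\Gamma$ and $L$ as in Theorem~\ref{th:main}. Since $\theta$ kills $H^0$, Equation~\eqref{eq:diff} gives
\begin{equation}\label{eq:hor}
\nabla(g\Phi v)=0\qquad\text{for all }v\in H^0\otimes\Omega .
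\end{equation}
In particular, $\V$ consists of horizontal vectors.

We use the following standard facts on a $p$-linear operator over $\Omega$; see \cite[\S4.1]{Ka73} and \cite[\S2.3.2]{CFV}. Its fixed vectors are an $\Fp$-form of its \'etale part, and their formation is exact and commutes with tensor products. Thus $\V\otimes\Omega$ embeds in $H\otimes\Omega$, and $\pr$ is injective on it. A \emph{tensor space} is a finite direct sum $E$ of tensor powers of $H$. It inherits all the structures above, and $\V_E$ is the corresponding sum of tensor powers of $\V$.

\subsection{Families of varieties}

\begin{prop}\label{prop:geom}
Let $Y=\bar Y\setminus D\to X$ be as in Theorem~\ref{th:main}. After replacing $X$ by a finite \'etale cover of a dense open subset, $H^\nu_{c,\mathrm{dR}}(Y/X)$ underlies a Frobenius system. Its grading splits the Hodge filtration. On $H^0$, the operator $g\Phi$ is the map $H^\nu(\bar Y,\OO(-D))\to H^\nu_{c,\mathrm{dR}}$ induced by $a\mapsto a^p$, and $\V\simeq H^\nu_c(Y_\Omega,\Fp)$.
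\end{prop}

\begin{proof}
We shrink and cover $X$ freely.

\emph{Step 1: characteristic zero.} Let $H$ be the fibre at a point of $X(\bar\Q)$. The connection is regular, so $G$ is the Zariski closure of the monodromy, and we may assume it connected. Its radical is unipotent \cite{An92}. It therefore has no nontrivial character, and by Chevalley's theorem it is the pointwise stabilizer of $T=E^G$ for some $E=\bigoplus_{j\le j_0}H^{\otimes j}$.

By the theorem of the fixed part \cite[4.19]{SZ85}, the fibre at $\xi\in X(\mathbb C)$ induces on $T$ a mixed Hodge structure independent of $\xi$. Let $\mu_\xi$ be Deligne's splitting of the Hodge filtration at $\xi$, transported to $H$ along a path. It stabilizes $T$ and acts on $T$ independently of $\xi$. Hence it normalizes $G$, and all the $\mu_\xi$ take values in one group $G\cdot\mu_{\xi_0}(\mathbb G_m)$. A continuous family of cocharacters stays in one conjugacy class, so the Hodge filtrations are all $G$-conjugate.

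Consequently, the scheme of trivializations that make $T$ and the Hodge filtration constant surjects onto $X$. After a base change it has a section. We choose over $\bar\Q$ a cocharacter $\mu$ that splits the filtration and stabilizes $T$; this is possible because these conditions are algebraic and are met over $\mathbb C$. Then $A$ kills $T$, and Griffiths transversality completes (a)--(c).

\emph{Step 2: Frobenius.} We may assume that the pair $(\bar Y,D)$ has semistable reduction over $\bar X$. By Faltings' theorem \cite[Theorem~6.2]{Fa89}, for large $p$ its logarithmic de Rham cohomology is a logarithmic Fontaine--Faltings module. The same then holds for the dual, which is the canonical extension $\bar H$ of $H^\nu_{c,\mathrm{dR}}$, and for $\bar E$. Modulo $p$, this means the following (see also \cite{LSZ15}).
\begin{itemize}
\item Each local logarithmic lift $s$ of Frobenius gives a $p$-linear map $\varphi_s:\gr\bar H\to\bar H$ whose linearization is bijective.
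\item One has $\nabla\varphi_s(v)=p^{-1}\partial(s(x))\,\varphi_s(\theta v)$.
\item The linearizations attached to two lifts $s,s'$ differ by the exponential of $\pm p^{-1}(s'(x)-s(x))$ times the Frobenius pullback of $\theta$.
\item On $\gr^0$, the map $\varphi_s$ is induced by $a\mapsto a^p$.
\end{itemize}
Let $\varphi$ correspond to the lift $x\mapsto x^p$ on $X$. At a point of $S$ with local parameter $t$, compare it with the lift $t\mapsto t^p$. The third property shows that $\varphi$ has poles of order $O(p)$.

A homogeneous element of $T$ defines a global section of $\gr\bar E$ killed by $\theta$. Its images under the $\varphi_s$ therefore glue to a horizontal section of $\bar E$ on $\bar X_k$. For large $p$, all such sections belong to $T_k$, because they form the kernel of a fixed linear map between spaces of global sections. Let $\Phi$ be the value of $\varphi$ at a point of $X(k)$. Then $\Phi(T_k)=T_k$, and $g=\varphi\Phi^{-1}$ fixes $T_k$ pointwise. So $\Phi$ normalizes $G_k$ and $g\in G(\OO(X_k))$. The second property is \eqref{eq:diff}.

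\emph{Step 3: lifting.} The obstruction to lifting $g$ lies in $H^1(X_k,Z)$, where $Z$ is the kernel of $\tG\to G/R_u(G)$. It dies on the maximal abelian \'etale cover of exponent $|Z|$. For large $p$, this cover is the reduction of the corresponding cover in characteristic zero, by which we replace $X$. As the isogeny is finite, the lift still has poles of order $O(p)$.

Finally, $\pr$ identifies $\V$ with the Frobenius-fixed vectors of $H^\nu(\bar Y_\Omega,\OO(-D))$. By the Artin--Schreier sequence, these form $H^\nu_c(Y_\Omega,\Fp)$.
\end{proof}

\subsection{Diagonals}

\begin{prop}\label{prop:diag}
Let $f$ be a diagonal. There are a family $Y$ over an open subset of the $x$-line, a horizontal vector $\delta\in H^d_{c,\mathrm{dR}}\otimes\Q(\!(x)\!)$, and a rational linear form $\omega$, such that $f=\omega(\delta)$ and $\delta\bmod p\in\V$ for large $p$.
\end{prop}

\begin{proof}
We follow \cite{Ch85}. Let $f$ be the diagonal of $R$. Let $Y\subseteq\mathbb G_m^{d+1}$ be the complement of the poles of $R$, fibred by $x=t_0\cdots t_d$. Over a dense open subset of the line, it is a family as in Theorem~\ref{th:main}. Functions $a$ on its generic fibre expand in $\Q[\![t_0,\dots,t_d]\!][1/x]$, so they have a diagonal $\operatorname{diag}(a)$. The map
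\[\delta:\ a\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}\longmapsto\operatorname{diag}(a)\]
is $\Q(x)$-linear, kills exact forms and commutes with $\partial$. It is thus a horizontal vector of the dual of $H^d_{\rm dR}(Y/X)$, which is $H^d_{c,\mathrm{dR}}$. We take for $\omega$ the class given by $a=R$.

Modulo $p$, write $a=\sum_{0\le r_i<p}x^{r_0}t_1^{r_1}\cdots t_d^{r_d}\,a_r^p$. Then
\[\operatorname{diag}(a)=\sum_{r_0}x^{r_0}\operatorname{diag}(a_{r_0,0,\dots,0})^p.\]
In other words, $\delta$ is the composite of the relative Cartier operator with the Frobenius pullback of $\delta$. On logarithmic cohomology, the Cartier operator is the transpose of the map induced by $a\mapsto a^p$ on $H^d(\bar Y,\OO(-D))$. Hence $\delta=g\Phi(\pr\delta)$. Any solution of this equation is separable algebraic.
\end{proof}

When $X$ is replaced by a cover, we fix an embedding of $K$ into Puiseux series in $x$ and reduce it modulo $p$.

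\section{The algebraic envelope of the Galois group}\label{sec:envelope}

In this section we fix a Frobenius system.

\subsection{Passing to the limit}

We argue with ultraproducts, as in \cite{HP95}. To prove a statement for all large primes, it is enough to prove it for almost all terms, with respect to a nonprincipal ultrafilter, of any sequence of primes tending to infinity. We write $\mathbf F$, $\mathbf k$, $\mathbf\Omega$, $\mathbf\Gamma$ for the ultraproducts of $\Fp$, $k$, $\Omega$, $\Gamma$. The fields have characteristic zero. Sequences of functions of bounded height in $K_p$ form the subfield $\mathbf k(X)$ of $\mathbf\Omega$.

\begin{lem}\label{lem:zero}
Let $E$ be a representation of $G$ and let $W\subseteq E\otimes\mathbf\Omega$ be a set of horizontal vectors. Let $U$ be the smallest $G$-stable subspace of $E_{\mathbf k}$ with $W\subseteq U\otimes\mathbf\Omega$. Then a linear form over $\mathbf k(X)$ that kills $W$ kills $U$.
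\end{lem}

\begin{proof}
The forms that kill $W$ make up a differential submodule of $E^\vee\otimes\mathbf k(X)$. The differential Galois group is still $G$ after extending the constants. Since $A$ takes values in $\operatorname{Lie}G$, every submodule is the annihilator of a constant $G$-stable subspace. That subspace contains $U$.
\end{proof}

Suppose in particular that $E$ is irreducible. Then no nonzero form of bounded height kills a nonzero horizontal vector. If moreover $\dim E>1$, the height of a line spanned by a horizontal vector over $K_p$ tends to infinity with $p$.

\subsection{The upper bound}

Let $E$ be a tensor space. For a subspace $U\subseteq E\otimes\bO$, we put $U_0=\lim_{t\to0}\mu(t)U$. This is the span of the lowest-degree components of the elements of $U$. It has the same dimension as $U$, contains $\pr U$, and is $G$-stable if $U$ is.

\begin{lem}\label{lem:hull}
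Let $U$ be the smallest $G$-stable subspace of $E\otimes\bO$ containing a given subset $W$ of $\V_E$. Then $\Phi(U_0)=U$, and $U$ is defined over $k$.
\end{lem}

\begin{proof}
The space $\Phi(U_0)$ is $G$-stable, so it contains $g\Phi(\pr w)=w$ for all $w\in W$. It therefore contains $U$, and the dimensions are equal.

Let $k'$ be the field of definition of $U$ over $k$. Then $U_0$ is defined over $k'$, so $U=\Phi(U_0)$ is defined over $k'^p$. Thus $k'$ is perfect. Being finitely generated over $k$, it equals $k$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\Gamma\subseteq L$.
\end{prop}

\begin{proof}
View a basis of $\V$ as a point $\beta$ of $H^{\oplus r}\otimes\Omega$. Apply Lemma~\ref{lem:hull} to the vector $(\beta^{\otimes j})_{j\le j_0}$, for all $j_0$. It shows that the ideal of the orbit $G\beta$ is defined over $k$. A Galois automorphism $\gamma$ thus preserves the closure of $G\beta$, and hence its unique dense orbit. So $\gamma(\beta)=h\beta$ for some $h\in G(\bO)$.
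\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:slope}
Fix a tensor space $E$ and let $p$ be large. Let $W\subseteq\V_E$ be a $\Gamma$-stable subspace, and let $U$ be as in Lemma~\ref{lem:hull}. Then
\[U\cap(\V_E\otimes\bO)=W\otimes\bO.\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hull}, the intersection is defined over $\Omega$ and stable under $g\Phi\circ\pr$. It is therefore spanned by fixed vectors. So it is enough to show that a vector $w'\in\V_E\setminus W$ does not lie in $U$.

The space $\pr(W\otimes\Omega)$ is Galois stable, hence defined over $K_p$, and it does not contain $\pr w'$. Choose a linear form $\lambda$ on $E^0$, with coefficients in $\OO(X_k)$, that kills $\pr W$ but not $\pr w'$. Define forms $\lambda_0,\dots,\lambda_{p-1}$ over $K_p$ by
\[\lambda(\pr g\Phi v)=\sum_{r=0}^{p-1}x^r\lambda_r(v)^p\qquad(v\in E^0\otimes\Omega).\]
For $w\in\V_E$, this reads $\lambda(\pr w)=\sum_r x^r\lambda_r(\pr w)^p$. The elements $1,x,\dots,x^{p-1}$ are independent over $\Omega^p$. So every $\lambda_r$ kills $\pr W$, and one of them does not kill $\pr w'$.

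If $a=\sum x^ra_r^p$, then $a_r\,dx$ is the image of $x^{p-1-r}a\,dx$ under the Cartier operator. Hence the $\lambda_r$ are regular on $X$. Moreover, if $\lambda$ has poles of order at most $N$ along $S$, then the $\lambda_r$ have poles of order at most $N/p+O(1)$. Iterating, we may assume that $\lambda$ has poles of order $O(1)$.

In the ultraproduct, $\lambda\circ\pr$ is now a form over $\mathbf k(X)$ that kills $W$. By Lemma~\ref{lem:zero} it kills $U$. It does not kill $w'$.
\end{proof}

\begin{prop}\label{prop:dense}
The Zariski closure of $\mathbf\Gamma$ is the ultraproduct $\mathbf L$ of the groups $L$. In particular, $L$ is defined over $\Fp$ for large $p$.
\end{prop}

\begin{proof}
By Chevalley's theorem, the closure is the stabilizer of a subspace of the ultraproduct of the $\V_E$, for some tensor space $E$. This subspace comes from $\Gamma$-stable subspaces $W\subseteq\V_E$. An element of $G$ that preserves $\V\otimes\bO$ preserves $U\cap(\V_E\otimes\bO)=W\otimes\bO$. So $\mathbf L$ is contained in the closure. Conversely, the groups $L$ have bounded degree, so $\mathbf L$ is algebraic, and it contains $\mathbf\Gamma$ by Proposition~\ref{prop:upper}.
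\end{proof}

\begin{prop}\label{prop:nori}
If $\mathbf L$ is connected, then $L(\Fp)^+\subseteq\Gamma$ for almost all terms of the sequence.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the algebraic group generated by the one-parameter groups $t\mapsto\exp(t\log\gamma)$, for $\gamma\in\Gamma$ of order $p$. It is a product of boundedly many of them, so it has bounded degree. Nori's theorems \cite[Theorems~B and~C]{No87} say that, for $p$ large in terms of $\dim\V$, we have $\Gamma^+=\mathcal N(\Fp)^+$, and that $\Gamma/\Gamma^+$ has an abelian subgroup of bounded index.

By Proposition~\ref{prop:dense}, the ultraproduct $\mathbf N$ of the $\mathcal N$ is a normal subgroup of $\mathbf L$. The quotient $\mathbf L/\mathbf N$ is connected and has a dense virtually abelian subgroup. It is thus the product of a torus and a vector group. As $\Gamma/\Gamma^+$ has order prime to $p$, the image of $\mathbf\Gamma$ in the vector group is trivial, so this factor vanishes. Every element of order $p$ of $L(\Fp)$ therefore lies in $\mathcal N(\Fp)$, hence in $\Gamma^+$.
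\end{proof}

\section{The Levi subgroup}\label{sec:levi}

\subsection{Construction of $\rho$}

We now work in $\tG$, and still write $g$, $A$, $F$ for the induced objects. Choose a maximal torus centralized by $\mu$, and a Borel subgroup containing it whose roots have degree $\le0$. Let $I$ be the set of simple roots of negative degree. Let $M_I$ be the Levi subgroup of degree zero, and let $N_I$ and $N_I^-$ be the unipotent subgroups of negative and positive degree.

Replacing $(g,\Phi)$ by $(gc^{-1},c\Phi)$ for a suitable $c\in G(k)$, we may assume that $F$ preserves the torus and the Borel subgroup. Then $F$ permutes the root subgroups through a diagram automorphism $\tau$. It stabilizes $P_J=MN_J$, and $M^F=M_{I,\tau}(\Fp)$. We write $M(\Fp)$ for this group.

Let $V_\lambda$ be the irreducible module with highest weight vector $v_\lambda$, and let $v_\lambda^*$ be the coordinate along $v_\lambda$. For a fundamental weight $\omega_\alpha$ we write $V_\alpha$, $v_\alpha$, $v_\alpha^*$. Only finitely many $\lambda$ occur in each argument, so for large $p$ the representation theory is that of characteristic zero. Grade $V_\lambda$ so that $v_\lambda$ has degree $0$. Let $\Phi:V_\lambda\to V_{\tau\lambda}$ be the $p$-linear bijection with $\Phi(hv)=F(h)\Phi(v)$ and $\Phi v_\lambda=v_{\tau\lambda}$.

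With these structures, $\bigoplus_{\alpha\in\Delta}V_\alpha$ is a Frobenius system with group $\tG$. Indeed, its differential Galois group surjects onto $G/R_u(G)$, so it is $\tG$. We call it the \emph{auxiliary system}. For $\alpha\in I$, the space $V_\alpha^0$ is the line spanned by $v_\alpha$.

Every $q\in N_J^-$ factors uniquely as $q=um$, with $u\in N_I^-$ and $m\in M_I\cap N_J^-$. Then $\pr(qv_\alpha)=mv_\alpha$.

\begin{lem}\label{lem:flag}
For large $p$, there exist $q=um\in N_J^-(K_p)$, $b\in M(K_p)$ and $n\in N_J(K_p)$ such that
\begin{equation}\label{eq:flag}
g\,F(m)=q\,b\,n.
\end{equation}
\end{lem}

\begin{proof}
A point $hP_J$ of $\tG/P_J$ is determined by the lines $\ell_\alpha$ spanned by $hv_\alpha$, for $\alpha\in J$. It lies in the big cell $N_J^-P_J/P_J$ if and only if $v_\alpha^*(\ell_\alpha)\ne0$ for all $\alpha\in J$. On the $K_p$-points of the big cell, define $\Psi(umP_J)=gF(m)P_J$. The line of index $\tau\alpha$ of the image is $g\Phi(\pr\ell_\alpha)$. It is spanned by a horizontal vector, by \eqref{eq:hor}. By Lemma~\ref{lem:zero}, $\Psi$ therefore maps the big cell to itself.

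For $\alpha\in I$, the line $\pr\ell_\alpha$ does not depend on the point. By induction, neither does the line of index $\tau^j\alpha$ of its image under $\Psi^i$, for $i\ge j\ge1$. Hence some iterate of $\Psi$ is constant, and its value is a fixed point of $\Psi$.
\end{proof}

By Lang's theorem, there is $y\in M(\Omega)$ with $y=bF(y)$. We define
\[\rho:\Gal(\Omega/K_p)\to M(\Fp),\qquad\rho(\gamma)=y^{-1}\gamma(y).\]

\begin{lem}\label{lem:solutions}
Let $H'=\bigoplus V_\lambda\otimes T_\lambda$ be a semisimple $\tG_k$-module, with the $\lambda$ in a fixed finite set. Let $\Theta$ be a $p$-linear endomorphism of $H'$ such that
\begin{itemize}
\item $\Theta(u'm'v)=F(m')\Theta(v)$ for $u'\in N_I^-$ and $m'\in M_I$,
\item $F(N_I)$ acts trivially on the image of $\Theta$.
\end{itemize}
Let $H'_\infty=\bigcap_j\Theta^j(H')$. Then $H'_\infty$ is a sum of $M$-submodules $V_\lambda^{N_J}$. The solutions of $w=g\Theta(w)$ in $H'\otimes\Omega$ are the vectors $qyv$, where $v\in H'_\infty$ and $\Theta v=v$. Galois acts on them through $\rho$.
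\end{lem}

\begin{proof}
The $N_I^-$-coinvariants of the $V_\lambda$ are the pairwise nonisomorphic irreducible $M_I$-modules $V_\lambda^0$. The assumptions thus force $\Theta=\bigoplus(\Phi\circ\pr)\otimes\Theta_\lambda$, with $\Theta_\lambda:T_\lambda\to T_{\tau\lambda}$. Put $I_j=\tau I\cup\dots\cup\tau^jI$. Then $\Theta^j(H')$ has the form $\bigoplus V_\lambda^{N_{I_j}}\otimes T_{\lambda,j}$, so it is stable under $P_J$. For large $j$ we have $I_j=J$, which gives the first claim.

Write $w=qw_1$. By \eqref{eq:flag}, the equation becomes $w_1=bn\Theta(w_1)$. By induction, $w_1$ lies in every $\Theta^j(H')\otimes\Omega$, hence in $H'_\infty\otimes\Omega$, on which $n$ acts trivially. The equation then says that $y^{-1}w_1$ is fixed by $\Theta$. Finally, $\gamma(qyv)=qy\rho(\gamma)v$.
\end{proof}

The lemma applies, with $\Theta$ induced by $\Phi\circ\pr$, to any subquotient $U/U'$ of $H_k$ such that $U$ and $U'$ are stable under $G$ and $\Phi\circ\pr$, and $R_u(G)$ acts trivially on $U/U'$. Indeed, the subgroup of $G$ of positive degree acts trivially on the quotient $H^0$. The subgroup of degree zero commutes with $\pr$, and that of negative degree acts trivially on the subspace $H^0$.

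\begin{prop}\label{prop:derived}
For large $p$, the image of $\rho$ contains $M^{\rm der}(\Fp)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:solutions} to the auxiliary system. There $H'_\infty=\bigoplus_{\alpha\in\Delta}V_\alpha^{N_J}$. The group $M$ acts faithfully on it, because the $\omega_\alpha$ generate the weight lattice. So the group $\Gamma$ of this system is the image of $\rho$.

Since $qyM(qy)^{-1}$ preserves $\V\otimes\bO$, we have $M\subseteq L$. Since $\Gamma\subseteq M$, Proposition~\ref{prop:dense} gives $L=M$. By Proposition~\ref{prop:nori}, the image of $\rho$ contains $M(\Fp)^+$. This group is $M^{\rm der}(\Fp)$, as $M^{\rm der}$ is simply connected.
\end{proof}

\subsection{Zeros of the partial Hasse invariants}

From now on, $q$ is given by Lemma~\ref{lem:flag}, and $\ell_\alpha$ is the line spanned by $qv_\alpha$, for $\alpha\in J$. For $\xi\in\bar X(k)$, we put
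\[e_\alpha(\xi)=\ord_\xi(\pr qv_\alpha)-\ord_\xi(qv_\alpha)\ \ge0.\]
We have $\ell_{\tau\alpha}=g\Phi(\pr\ell_\alpha)$, and $g^{-1}$ has poles of order $O(p)$. Hence
\begin{equation}\label{eq:heights}
\hgt(\pr\ell_\alpha)=\hgt(\ell_\alpha)-\sum_\xi e_\alpha(\xi),\qquad
\hgt(\ell_{\tau\alpha})\ge p\,\hgt(\pr\ell_\alpha)-O(p).
\end{equation}

\begin{lem}\label{lem:bounded}
We have $e_\alpha(\xi)=O(1)$, uniformly in $\xi$.
\end{lem}

\begin{proof}
Let $w$ span $\ell_\alpha$, with $\ord_\xi w=0$. If $\xi\in S$, multiply $\nabla$ by a fixed power of a local parameter so that it becomes regular at $\xi$. As $\ell_\alpha$ is stable under $\nabla$, we have $\nabla w=aw$ with $a$ regular at $\xi$. Hence $(\nabla^iv_\alpha^*)(w)$ has order at least $e_\alpha(\xi)-i$. Since $V_\alpha$ is irreducible, the forms $\nabla^iv_\alpha^*$ with $i<\dim V_\alpha$ are a basis over $K$. Their determinant is a fixed nonzero function, and its orders of vanishing are bounded.
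\end{proof}

Fix a nonempty $\tau$-stable subset $J'\subseteq J$. Let $\mathcal F=\tG/P_{J'}$, and let $z:X_k\to\mathcal F$ be the map defined by the lines $\ell_\alpha$, for $\alpha\in J'$. Put $\mathfrak h=\max_{\alpha\in J'}\hgt(\ell_\alpha)$. By Lemma~\ref{lem:zero}, $\mathfrak h$ tends to infinity with $p$.

\begin{lem}\label{lem:stepanov}
Let $Z\subseteq X\times\mathcal F$ be closed of codimension at least $2$, and defined over $\bar\Q$. Then the number of $\xi\in X(k)$ with $(\xi,z(\xi))\in Z$ is $o(\mathfrak h)$.
\end{lem}

\begin{proof}
Let $\lambda=\sum_{\alpha\in J'}\omega_\alpha$ and $r=\dim\mathcal F$. Embed $\mathcal F$ in the projective space of $V_\lambda$. Forms of degree $D$ on $\mathcal F$ make up the irreducible module $V_{D\lambda}^\vee$.

Fix $N\ge1$. In characteristic zero, we look for a nonzero
\[Q\in V_{D\lambda}^\vee\otimes H^0(\bar X,\OO(DS))\]
such that $\nabla^iQ$ vanishes on $Z$ for all $i<ND$. The number of unknowns is at least $cD^{r+1}$, for some $c>0$. Each application of $\nabla$ raises the pole orders by a bounded amount, and $\dim Z\le r-1$. So each $i$ imposes $O((ND)^{r-1})$ linear conditions, and there are $O(N^rD^r)$ conditions in total. Thus $Q$ exists if $D$ is large in terms of $N$.

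Now let $p$ be large in terms of $Q$ and $ND$. The line $\ell=\bigotimes_{\alpha\in J'}\ell_\alpha$ is spanned by a horizontal vector, so $Q(\ell)\ne0$ by Lemma~\ref{lem:zero}. Hence $Q(\ell)$ is a nonzero section of a line bundle of degree $D(\hgt(\ell)+|S|)$.

Suppose that $(\xi,z(\xi))\in Z$, and let $w$ span $\ell$ with $\ord_\xi w=0$. The derivative $\partial^iQ(w)$ is a combination of the $(\nabla^jQ)(w)$, $j\le i$, with coefficients regular at $\xi$. It therefore vanishes at $\xi$ for $i<ND$. As $ND<p$, the section $Q(\ell)$ has order at least $ND$ at $\xi$. The number of such points is thus at most $(|\Delta|\mathfrak h+|S|)/N$, and $N$ is arbitrary.
\end{proof}

The heights of the $\ell_\alpha$ may grow like different powers of $p$. The next lemma handles this by singling out the largest one.

\begin{lem}\label{lem:private}
For large $p$, there exist $\alpha\in J'$ and $\xi\in X(k)$ such that $e_\alpha(\xi)=1$ and $e_\beta(\xi)=0$ for all $\beta\in J'\setminus\{\alpha\}$.
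\end{lem}

\begin{proof}
For $\gamma\in J'$, let $D_\gamma\subset\mathcal F$ be the divisor of $v_\gamma^*$. These Schubert divisors are reduced, irreducible and distinct. They are the only prime divisors stable under the opposite Borel subgroup. Let $Z\subset X\times\mathcal F$ be the union of the following loci:
\begin{enumerate}
\item[(i)] $D_\beta\cap D_\gamma$, for $\beta\ne\gamma$ in $J'$;
\item[(ii)] $\{\pr\ell_\beta=0\}$, for $\beta\in J'\setminus I$;
\item[(iii)] $\{v_\beta^*=\nabla v_\beta^*=0\}$, for $\beta\in J'$.
\end{enumerate}

We check that each has codimension at least $2$. This is clear for (i). The locus (ii) is stable under the opposite Borel subgroup, so a divisorial component would be some $D_\gamma$. But $D_\gamma$ contains the point $s_\gamma P_{J'}$, where $s_\gamma$ is the simple reflection. There $\ell_\beta$ is spanned by $v_\beta$ or $s_\beta v_\beta$, and both have degree $0$ since $\beta\notin I$. As for (iii), a linear form on $V_\beta$ that vanishes on $D_\beta$ is a multiple of $v_\beta^*$. So if (iii) contained $X\times D_\beta$, then $v_\beta^*$ would span a differential submodule, contradicting irreducibility.

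Choose $\alpha\in J'$ with $\hgt(\ell_\alpha)=\mathfrak h$. Suppose that $\alpha\notin I$. By (ii) and Lemmas~\ref{lem:bounded} and~\ref{lem:stepanov}, we have $\sum_\xi e_\alpha(\xi)=o(\mathfrak h)$. Then \eqref{eq:heights} gives
\[\hgt(\ell_{\tau\alpha})\ge p\big(\mathfrak h/2-O(1)\big)>\mathfrak h.\]
This is impossible, because $\tau\alpha\in J'$.

So $\alpha\in I$. The line $\pr\ell_\alpha$ is then constant, and $\sum_\xi e_\alpha(\xi)=\mathfrak h$. By Lemma~\ref{lem:bounded}, the function $e_\alpha$ is nonzero on at least $c\mathfrak h$ points, for some $c>0$. By Lemma~\ref{lem:stepanov}, one of them is a point $\xi\in X(k)$ with $(\xi,z(\xi))\notin Z$. For $\beta\in I$, the integer $e_\beta(\xi)$ is the order of contact of $z$ with $D_\beta$ at $\xi$. Hence (iii) gives $e_\alpha(\xi)=1$, while (i) and (ii) give $e_\beta(\xi)=0$ for the other $\beta\in J'$.
\end{proof}

\begin{prop}\label{prop:onto}
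For large $p$, the morphism $\rho$ is surjective.
\end{prop}

\begin{proof}
The characters $\omega_\alpha$, $\alpha\in J$, identify $M(\Fp)/M^{\rm der}(\Fp)$ with
\[\mathcal T=\{(t_\alpha)\in(k^\times)^J:\ t_{\tau\alpha}=t_\alpha^p\}.\]
By Proposition~\ref{prop:derived}, it is enough to show that $\rho$ maps onto $\mathcal T$. Let $\chi(t)=\prod t_\alpha^{a_\alpha}$ be a character that is trivial on the image. Let $c\in\Q^J$ be the solution of $a_\alpha=c_\alpha-pc_{\tau\alpha}$. Then $\chi$ is trivial on $\mathcal T$ if and only if $c\in\Z^J$.

Put $y_\alpha=\omega_\alpha(y)$ and $b_\alpha=\omega_\alpha(b)$. The definition of $y$, and \eqref{eq:flag} applied to $v_{\tau\alpha}$, give
\[y_{\tau\alpha}=b_{\tau\alpha}\,y_\alpha^p,\qquad g\Phi(mv_\alpha)=b_{\tau\alpha}\,qv_{\tau\alpha}.\]
Let $\xi\in X(k)$, extend $\ord_\xi$ to $\Omega$, and set $\eta_\alpha=\ord_\xi y_\alpha+\ord_\xi(mv_\alpha)$. The matrix $g$ is invertible at $\xi$, and $\ord_\xi(qv_\beta)=\ord_\xi(mv_\beta)-e_\beta(\xi)$. The two relations above therefore yield
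\[\eta_{\tau\alpha}-p\,\eta_\alpha=e_{\tau\alpha}(\xi).\]
The product $\prod y_\alpha^{a_\alpha}$ is Galois invariant, so its order at $\xi$ is an integer. Hence
\begin{equation}\label{eq:integer}
\sum_{\beta\in J}c_\beta\,e_\beta(\xi)=\sum_{\alpha\in J}a_\alpha\eta_\alpha\in\Z\qquad\text{for all }\xi\in X(k).
\end{equation}

The set $J'=\{\alpha:c_\alpha\notin\Z\}$ is $\tau$-stable, because $c_\alpha-pc_{\tau\alpha}\in\Z$. If it were nonempty, the point given by Lemma~\ref{lem:private} would contradict \eqref{eq:integer}. There are only finitely many possible sets $J'$, so the bound on $p$ does not depend on $\chi$. Thus $c\in\Z^J$, and $\chi$ is trivial.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take the Frobenius system of Proposition~\ref{prop:geom}. Put $H_{(0)}=H$, and let $H_{(i+1)}$ be the smallest subspace of $H_{(i)}$ such that $R_u(G)$ acts trivially on the quotient. This filtration is stable under $G$, $\mu$ and $\Phi$. By exactness, the graded space $\V^{\rm ss}$ of the induced filtration of $\V$ is the space of solutions of $w=g\Phi(\pr w)$ in $\bigoplus H_{(i)}/H_{(i+1)}$. Statement (2) now follows from Lemma~\ref{lem:solutions} and Proposition~\ref{prop:onto}.

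The group $L$ preserves the filtration of $\V$, and the kernel of its action on $\V^{\rm ss}$ is unipotent. By Proposition~\ref{prop:dense} and statement (2), the image of $\mathbf L$ is the Zariski closure of the image of $M(\mathbf F)$. This is the image of $M$, which is connected. So $\mathbf L$ is connected, and (1) follows from Propositions~\ref{prop:upper}, \ref{prop:dense} and~\ref{prop:nori}.

Finally, the kernel of the action of $L(\Fp)$ on $\V^{\rm ss}$ is a $p$-group, so it is contained in $L(\Fp)^+\subseteq\Gamma$. Together with (2), this gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diag}]
Write $f=\omega(\delta)$ as in Proposition~\ref{prop:diag}, and pass to the cover given by Proposition~\ref{prop:geom}. In characteristic zero, let $H_\delta\subseteq H$ be the smallest $G$-stable subspace whose extension to Puiseux series contains $\delta$. As in Lemma~\ref{lem:zero}, the forms over $K$ that kill $\delta$ are those that kill $H_\delta$. So the differential module generated by $f$ over $K$ is $V^\vee\otimes K$, for a quotient $\pi:H_\delta\to V$ of $G$-modules. The coordinates of $\pi(\delta)$ in a suitable basis over $K$ are $f,f',f'',\dots$. By assumption $V$ is semisimple, so it is a $\tG$-module.

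Modulo $p$, let $U\subseteq(H_\delta)_k$ be the smallest $G$-stable subspace containing $\delta$. For a $G$-stable subspace $W$, let $W'$ be the kernel of the map from $W$ to its $R_u(G)$-coinvariants. Lemma~\ref{lem:hull} gives $\Phi(U_0)=U$, hence $\Phi((U_0)')=U'$. Also $(U_0)'\subseteq(U')_0$, by passing to the limit. Comparing dimensions, we get $\Phi((U')_0)=U'$. So $U$ and $U'$ are stable under $\Phi\circ\pr$, and Lemma~\ref{lem:solutions} applies to $U/U'$. Since $\pi$ kills $U'$, we obtain a vector $v\in V_k^{N_J}$ such that
\[\pi(\delta)=qyv,\qquad\gamma(\pi(\delta))=qy\,\rho(\gamma)v.\]

The series $f\bmod p$ and the vector $\pi(\delta)$ generate the same extension of $K_p$. By Proposition~\ref{prop:onto}, $\Gal(f\bmod p\mid K_p)$ is thus the group induced by $M(\Fp)$ on the span of the orbit of $v$.

For each $V_\lambda$ occurring in $V$, fix an equivariant projection $V\to V_\lambda$. It does not kill $\pi(\delta)$ in characteristic zero, so for large $p$ it does not kill $v$. The $M(\Fp)$-module $V_\lambda^{N_J}$ is irreducible for large $p$, by Steinberg's theorem. Hence an element of $M(\Fp)$ that fixes the orbit of $v$ pointwise acts trivially on every $V_\lambda^{N_J}$, that is, on $V^{N_J}$.
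\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lucas}]
Galois acts on $f$, hence on $v$, by scalars in $\Fp^\times$. So $V^{N_J}$ is a line, and $\lambda=\sum_{\alpha\in J}\lambda_\alpha\omega_\alpha$ is a character of $M$ that maps $\mathcal T$ into $\Fp^\times$. As in the proof of Proposition~\ref{prop:onto}, we get
\[(p-1)\lambda_\alpha=c_\alpha-pc_{\tau\alpha}\qquad\text{with }c\in\Z^J.\]
This relation implies $\max|c_\alpha|\le\max|\lambda_\alpha|$ and $c\equiv-\lambda\pmod p$. For large $p$ it follows that $c=-\lambda$, and then $\lambda_{\tau\alpha}=\lambda_\alpha$.

Thus $\lambda(t)$ is the product, over the $\tau$-orbits in $J$, of the $\lambda_\alpha$-th powers of the norms of the $t_\alpha$ down to $\Fp$. These norms take arbitrary independent values in $\Fp^\times$. The image of $\lambda$ is therefore the group of $e$-th powers.
\end{proof}

\end{document}
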